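\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\F}{\mathfrak F}
\newcommand{\hb}{\mathbf h}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rr}{\mathsf r}
\newcommand{\rs}{\mathsf s}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\DT}{\widehat D_T}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
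\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}}

\begin{document}

\title{Stable cosmologies with non-abelian gauge fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that closed Milne models are future nonlinearly stable solutions of
the Einstein--Yang--Mills--Higgs system in $3+1$ dimensions, for every compact
gauge group. The Higgs field is massive and may be absent. The result thus
covers the Einstein--Yang--Mills system, for which stability was known only in
higher dimensions. The rescaled matter fields do not decay, and they may be
arbitrarily large if the initial time is sufficiently late. The borderline
terms are controlled by a hierarchy which starts from the quantities that the
continuity equation keeps bounded.
\end{abstract}

\maketitle

\section{Introduction}

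A cosmological solution of the Einstein equations describes late-time dynamics
reliably only if it persists under perturbations, including perturbations by
matter. With a positive cosmological constant the expansion is fast enough to
suppress gauge fields, and de Sitter-type solutions of the
Einstein--Yang--Mills system are stable \cite{Fr91,LOW26}. With vanishing
cosmological constant the basic stable example is the Milne model. Its
stability in vacuum \cite{AM04,AM11} has been extended to collisionless matter
\cite{AF20}, Maxwell fields \cite{BFK19}, massive scalar fields
\cite{Wa19,FW21} and charged collisionless matter \cite{BF20}.

The gauge fields in these results on the Milne model are abelian. The problem
for Yang--Mills fields was raised in \cite{Mo21}. Griggs and Mondal
\cite{GM23} solved it for small data in $n+1$ dimensions with $n\geq4$, and
they observed that the energy method fails for $n=3$. In that dimension the
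Yang--Mills equations are conformally invariant, so the expansion does not
weaken the self-interaction of the field. The present paper settles the case
$n=3$.

\subsection{The Einstein--Yang--Mills--Higgs system}

Let $G$ be a compact Lie group whose Lie algebra $\mathfrak g$ carries an
invariant inner product. Let $W$ be a finite-dimensional orthogonal
representation of $G$, possibly $W=\{0\}$. Define $\cJ:W\times W\to\mathfrak g$
by $\la\cJ(\phi,\psi),\xi\ra=\la\xi\phi,\psi\ra$. Fix $m>0$ and $\kappa\geq0$,
and put $V(\phi)=\frac{m^2}2|\phi|^2+\frac\kappa4|\phi|^4$. The
Einstein--Yang--Mills--Higgs system (EYMHS) is
\begin{equation}\label{EYMH}
\begin{aligned}
\Ric[\hb]_{\mu\nu}&=\la\mathbf F_{\mu\alpha},\mathbf F_\nu{}^\alpha\ra
-\tfrac14\hb_{\mu\nu}\la\mathbf F_{\alpha\beta},\mathbf F^{\alpha\beta}\ra
+\la\mathbf D_\mu\phi,\mathbf D_\nu\phi\ra+V(\phi)\hb_{\mu\nu},\\
\mathbf D^\mu\mathbf F_{\mu\nu}&=\cJ(\phi,\mathbf D_\nu\phi),\\
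\mathbf D^\mu\mathbf D_\mu\phi&=(m^2+\kappa|\phi|^2)\phi .
\end{aligned}
\end{equation}
Here $\hb$ is a Lorentzian metric on a $4$-manifold, $\mathbf D$ is a
connection on a principal $G$-bundle, $\mathbf F$ is its curvature, and $\phi$
is a section of the associated bundle with fibre $W$. For $W=\{0\}$ this is
the Einstein--Yang--Mills system. For $G=U(1)$, $W=\mathbb C$ and $\kappa=0$
it is the Einstein--Maxwell--Klein--Gordon system of a charged massive scalar
field.

\subsection{Background spacetimes}

Throughout, $(M,\gamma)$ is a closed, connected, oriented $3$-manifold of
constant sectional curvature $-1$. The \emph{Milne model}
\begin{equation}\label{Milne}
\big((0,\infty)\times M,\ -dt^2+t^2\gamma\big),
\end{equation}
together with any flat connection and $\phi=0$, solves \eqref{EYMH}. It is
conformal to $-dT^2+\gamma$, where $T=\log(t/t_0)$. The Yang--Mills field
therefore evolves as on a static spacetime with compact slices, for an
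infinite time and with no decay.

\subsection{Main result}

We use the rescaled variables of Section~\ref{sec:prelim}. The rescaled
metric, trace-free second fundamental form, lapse and shift are denoted by
$g,\Sigma,N,X$. The spatial connection is $A$, and $\F=(E,B)$ consists of the
electric and magnetic fields. The triple $\Psi=(m\Phi,Q,Y)$ consists of the
rescaled Higgs field and its rescaled time and space derivatives, and
$\varrho=m^2|\Phi|^2+|Q|^2$. Finally, $\|\cdot\|_k$ is the gauge-invariant
Sobolev norm of order $k$.

\begin{thm}\label{main}
Let $K\geq1$ and $0<\delta\leq\frac14$. There exist $t_*\geq1$ and $C>0$ with
the following property. Let $t_0\geq t_*$. Consider smooth rescaled initial
data for the EYMHS at $t=t_0$, on any principal $G$-bundle over $M$, which
satisfy the constraint equations, the gauge conditions \eqref{gauge} and
\begin{equation}\label{data}
t_0^{1/2}\big(\|g-\gamma\|_{H^5}+\|\Sigma\|_{H^4}\big)+\|\F\|_4+\|\Psi\|_4\leq K .
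\end{equation}
Then their development is future causally geodesically complete. Its future
part is foliated by hypersurfaces of constant mean curvature $3/t$, where
$t=t_0e^T$ and $T\geq0$, and
\begin{equation}\label{rates}
\begin{aligned}
\|g-\gamma\|_{H^5}+\|\Sigma\|_{H^4}+\|N-1\|_{H^6}+\|X\|_{H^6}
&\leq Ct_0^{-1/2}e^{-(1-\delta)T},\\
\|\F\|_0+\|\Psi\|_{L^\infty}&\leq C,\\
\|\F\|_4+\|\Psi\|_4&\leq C(1+T)^p,
\end{aligned}
\end{equation}
with a numerical constant $p$. As $T\to\infty$ the Yang--Mills energy
$\|\F\|_0^2$ converges and $\varrho$ converges uniformly. Both limits differ
from the initial values by at most $Ct_0^{-1/4}$.
\end{thm}

\begin{cor}\label{cor}
The Milne model, with any flat connection and $\phi=0$, is future
asymptotically stable for the EYMHS. That is, for every $t_1>0$ the data
induced on $\{t=t_1\}$ have a $C^\infty$-neighbourhood in which every solution
of the constraint equations has a future complete development, and this
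development satisfies \eqref{rates} from some time on.
\end{cor}

\begin{rem}
We comment on the scope of the theorem.
\begin{enumerate}
\item To our knowledge Corollary~\ref{cor} is new both for the
Einstein--Yang--Mills system and for the Einstein--Maxwell--Klein--Gordon
system.
\item In contrast to \cite{BFK19,BF20,FW21,GM23}, the rescaled matter fields
need not be small. The connection need not be close to a flat one, and the
bundle need not be trivial. The gauge group need not be semisimple.
\item Large data exist. Choose any $A$ and $\Phi$, and let $E=0$,
$\Sigma=0$ and $Q=\frac3{2t_0}\Phi$. The momentum and Gauss constraints then
hold. For $g=e^{2\omega}\gamma$, the Hamiltonian constraint has the invertible
linearization $-4\Delta_\gamma+12$ and a source of size $O(t_0^{-1})$. It
therefore has a solution $\omega=O(t_0^{-1})$. A diffeomorphism at distance
$O(t_0^{-1})$ from the identity achieves \eqref{gauge}. Then \eqref{data}
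holds for all large $t_0$, with $K$ independent of $t_0$.
\item Potentials with spontaneous symmetry breaking are not covered. We make
no attempt to optimize $p$.
\end{enumerate}
\end{rem}

\subsection{Aspects of the proof}

Three kinds of terms in the rescaled equations carry no decaying factor.
Following \cite{BF20} we call them \emph{borderline terms}. The first is the
mass term of the Higgs field, which produces the coefficient $t\nabla N$ when
it is differentiated. The second is the charge density in the Gauss
constraint. The third is the self-interaction of the gauge field.

Our starting point is the idea of Barzegar and Fajman \cite{BF20}, who build
on \cite{AF20}. A borderline term should not be estimated by the growing
Sobolev energies. It should be estimated by the energy density, for which the
continuity equation gives a bound without loss. In \cite{BF20} this is applied
to the charge density of collisionless particles. We treat the first two terms
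in the same way. For this we use a corrected energy density and a hierarchy in
the order of differentiation, as Fajman and Wyatt \cite{FW21} do for a neutral
field (see also \cite{Wa19}).

The third term is the main difficulty. The global existence theorems
\cite{EM82,KM95,CS97} on a given spacetime do not suffice, because the
back-reaction on the metric requires a bound on the rate of growth. The
integrated continuity equation bounds $\|\F\|_0$. For $\lambda=\|\F\|_1$, the
Sobolev inequality then gives $\frac d{dT}\lambda^2\lesssim\lambda^{5/2}$,
which is useless for long times. We shift more of the estimate onto the
bounded energy and lower the exponent, on average in time, to $49/25<2$. A
correction of the energy leaves a single cubic term, which has a null
structure. A normal form argument shows that this term contributes at most
$\lambda^{51/100}\cdot\lambda$ on any time interval on which $\F$ is close
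enough to a free wave. The Strichartz inequality shows that intervals of
length $\lambda^{-9/20}$ have this property. Hence $\lambda$ grows
polynomially in $T$, and so do all higher norms. This is harmless, since the
matter enters the Einstein equations with a factor $e^{-T}$.

The ingredients of this step have a history. The null structure of the
Yang--Mills equations was exploited in \cite{KM95}, and normal forms for wave
equations go back to \cite{Sh85}. Polynomial bounds for Sobolev norms were
derived from sublinear increments in \cite{Bo96} and from modified energies in
\cite{PTV17}. Frequency-dependent time intervals are used in
\cite{BC99,BGT04}. Gavrus \cite{Ga22} estimates the increment of a
gauge-invariant modified energy, for rough solutions on Minkowski space, by
square-summing trilinear estimates in local gauges. We localize in a similar
manner. The treatment of the geometry follows \cite{AM03,AM11}.

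\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the rescaled equations and the bootstrap
assumptions. Section~\ref{sec:T} bounds the matter sources.
Section~\ref{sec:YM} contains the estimate for the self-interaction. Lapse and
shift are estimated in Section~\ref{sec:ell}, and the spatial geometry in
Section~\ref{sec:geo}. Section~\ref{sec:div} uses the continuity equation to
start the hierarchy, which is completed in Section~\ref{sec:tot}.
Theorem~\ref{main} and Corollary~\ref{cor} are proved in
Section~\ref{sec:global}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The Levi-Civita connections of $g$ and $\gamma$ are $\nabla$ and $\hn$, and
$\Upsilon=\Gamma[g]-\Gamma[\gamma]$. The norms $H^k$ are defined by $\gamma$.
The derivative $D$ combines $\nabla$ with a connection $A$ over $M$, and $F_A$
is the curvature of $A$. For bundle-valued tensors we put
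\[
\|w\|_k=\Big(\sum_{j\leq k}\|D^jw\|_{L^2}^2\Big)^{1/2}.
\]
For $\mathfrak g$-valued $1$-forms we write, in an oriented orthonormal frame,
\[
\dv w=D_jw_j,\qquad(\curl w)_i=\varepsilon_{ijk}D_jw_k,\qquad
[v\times w]_i=\varepsilon_{ijk}[v_j,w_k].
\]
The symbol $v*w$ denotes a parallel bilinear expression in $v$ and $w$.

Constants $C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on
$(M,\gamma)$, $G$, $W$, $m$, $\kappa$, $K$ and $\delta$. They do not depend on
$t_0$, on the solution or on the length of its interval of existence.

Kato's inequality $|d|w||\leq|Dw|$ and the scalar Sobolev inequalities give
\begin{equation}\label{sob}
\begin{gathered}
\|w\|_{L^6}\lesssim\|w\|_1,\qquad
\|w\|_{L^3}\lesssim\|w\|_0^{1/2}\|w\|_1^{1/2},\qquad
\|w\|_{L^4}^2\lesssim\|w\|_0^{1/2}\|w\|_1^{3/2},\\
\|w\|_{L^\infty}\lesssim\|w\|_2,\qquad
\|v*w\|_k\lesssim\|v\|_{\max(k,2)}\|w\|_k .
\end{gathered}
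\end{equation}
For $1$-forms the Weitzenb\"ock formula gives
\begin{equation}\label{weitz}
\|w\|_1^2\lesssim\|\curl w\|_0^2+\|\dv w\|_0^2+\|w\|_0^2+\|F_A\|_0\|w\|_{L^4}^2 .
\end{equation}
The constants are independent of $A$. When $g-\gamma$ is small in $H^5$, the
norms $\|\cdot\|_k$, $k\leq4$, defined by $g$ and by $\gamma$ are uniformly
equivalent.

\subsection{Background geometry}

On symmetric $2$-tensors define
\[
\cL_gu=-g^{cd}\hn_c\hn_du-2u+2(\tr_\gamma u)\gamma,\qquad\cL=\cL_\gamma .
\]
The operator $\cL$ is the Einstein operator of $\gamma$. We recall its lower
bound (cf.~\cite{AF20}).

\begin{lem}\label{lem:L}
$\cL\geq1$ on $L^2(M,\gamma)$.
\end{lem}

\begin{proof}
The operator preserves the splitting into trace and trace-free parts. On
multiples of $\gamma$ it equals $-\Delta_\gamma+4$. For trace-free $u$,
integration by parts gives
\[
\int|\hn u|^2=\int\tfrac12|\hn_cu_{ab}-\hn_au_{cb}|^2+|\hn^au_{ab}|^2+3|u|^2 .
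\qedhere
\]
\end{proof}

\subsection{Spacetime, gauges and rescaled variables}

With $t=t_0e^T$ we write
\[
\hb=t^2\big(-N^2dT^2+g_{ab}(dx^a+X^adT)(dx^b+X^bdT)\big).
\]
Let $e_0=N^{-1}(\p_T-X)$, so that $n=t^{-1}e_0$ is the future unit normal of
the slices. Their second fundamental form, taken positive for expansion, is
written as $t(g+\Sigma)$. We impose the constant mean curvature spatial
harmonic (CMCSH) gauge of \cite{AM03},
\begin{equation}\label{gauge}
\tr_g\Sigma=0,\qquad g^{ab}\Upsilon^c_{ab}=0 .
\end{equation}
We identify the bundles over different slices by parallel transport along
$\p_T$. Then $\mathbf D$ is given by a family of connections $A(T)$ over $M$.
The rescaled matter variables are
\[
\begin{gathered}
E_a=\mathbf F(e_0,\p_a),\qquad B=\star_gF_A,\qquad\Phi=t^{3/2}\phi,\\
P=t^{3/2}\mathbf D_n\phi,\qquad Q=P+\tfrac3{2t}\Phi,\qquad Y=t^{-1}D\Phi .
\end{gathered}
\]
We abbreviate
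\[
\begin{gathered}
u=g-\gamma,\qquad\eta=\|u\|_{H^5}+\|\Sigma\|_{H^4},\\
\F=(E,B),\qquad\Psi=(m\Phi,Q,Y),\qquad Z_k=1+\|\F\|_k+\|\Psi\|_k .
\end{gathered}
\]

\subsection{Rescaled Einstein equations}

Let $\cR_{00}$, $\cR_{0a}$ and $\cR_{ab}$ be the components of the right-hand
side of the first equation in \eqref{EYMH} in the frame $(e_0,\p_a)$. We write
$\cR$ for all of them. The constraints are
\[
R[g]+6-|\Sigma|^2=\cR_{00}+g^{ab}\cR_{ab},\qquad\nabla^a\Sigma_{ab}=\cR_{0b}.
\]
With $\pi=N\Sigma+(N-1)g$ and the Lie derivative $\mathrm L_X$, the ADM
equations are
\begin{equation}\label{evol}
\begin{aligned}
(\p_T-\mathrm L_X)g_{ab}&=2\pi_{ab},\\
(\p_T-\mathrm L_X)\Sigma_{ab}&=-(N+1)\Sigma_{ab}-N(\Ric[g]+2g)_{ab}
+\nabla_a\nabla_bN\\
&\quad-(N-1)g_{ab}+2N\Sigma_{ac}\Sigma^c_b+N\cR_{ab}.
\end{aligned}
\end{equation}
Differentiating \eqref{gauge} in time gives
\begin{equation}\label{lapse}
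\big(g^{ab}\hn_a\hn_b-3-|\Sigma|^2-\cR_{00}\big)(N-1)=|\Sigma|^2+\cR_{00}
\end{equation}
and
\begin{multline}\label{shift}
g^{ab}\hn_a\hn_bX^c-(\tr_g\gamma)X^c+g^{cb}\gamma_{bd}X^d\\
=\nabla^cN-2\Sigma^{ac}\nabla_aN-2N\cR_0{}^c+2N\Sigma^{ab}\Upsilon^c_{ab}.
\end{multline}
The left-hand side of \eqref{shift} is
$g^{ab}(\mathrm L_X\Gamma[\gamma])^c_{ab}$. In the gauge \eqref{gauge},
\[
\Ric[g]=-\tfrac12g^{cd}\hn_c\hn_du-(\tr_g\gamma)g+\gamma+O(|\hn u|^2).
\]
Hence, for small $\eta$ (cf.~\cite{AM03,AM11}),
\begin{equation}\label{ricci}
\big\|\Ric[g]+2g-\tfrac12\cL_gu\big\|_{H^4}\lesssim\eta^2 .
\end{equation}

\subsection{Matter equations}

Let $\mathrm L^A_X$ be the Lie derivative formed with $D$, and put
$\DT=\p_T-\mathrm L_X^A$. By conformal invariance, the Yang--Mills equations
and the Bianchi identity become
\begin{equation}\label{YM}
\begin{aligned}
\p_TA&=NE+i_XF_A,\\
\DT E&=-\curl(NB)+2\pi\cdot E-(\tr_g\pi)E-NJ,\\
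\DT B&=\curl(NE)+2\pi\cdot B-(\tr_g\pi)B,\\
\dv E&=-\underbrace{\cJ(\Phi,Q)}_{(*)},\qquad\dv B=0,
\end{aligned}
\end{equation}
where $J_a=\cJ(\Phi,Y_a)$. We used that $\cJ(\Phi,\Phi)=0$. The Higgs equation
is equivalent to $\DT\Phi=\frac32\Phi+tNP$ and
\[
\DT P=(\tfrac32-3N)P+D^a(NY_a)-m^2tN\Phi-\kappa t^{-2}N|\Phi|^2\Phi .
\]
In terms of $\Psi$ this reads
\begin{equation}\label{Higgs}
\begin{aligned}
\DT\Phi&=\underbrace{tNQ}_{(*)}-\tfrac32(N-1)\Phi,\\
\DT Q&=-\underbrace{m^2tN\Phi}_{(*)}+D^a(NY_a)-\tfrac32(N-1)Q\\
&\quad+t^{-1}(\tfrac94N-\tfrac32)\Phi-\kappa t^{-2}N|\Phi|^2\Phi,\\
\DT Y_a&=-Y_a+D_a(NQ)-\tfrac32(N-1)Y_a-\tfrac32t^{-1}\Phi\nabla_aN+t^{-1}NE_a\Phi .
\end{aligned}
\end{equation}
The terms $(*)$ are borderline. The self-interaction, which is the remaining
borderline term, appears through the commutators
\begin{equation}\label{comm}
[\DT,D_a]w=NE_aw+\nabla\pi*w,\qquad
[D_a,D_b]w=(F_A)_{ab}w+\mathrm{Riem}[g]*w .
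\end{equation}

\subsection{Local existence}

\begin{prop}\label{prop:local}
There is $\varepsilon_1>0$ such that smooth data in the gauge \eqref{gauge}
with $\eta+\|\cR\|_{H^4}<\varepsilon_1$ launch a smooth solution in the above
gauges on some interval $[0,T^*)$. If $T^*<\infty$, and if
$\sup(\eta+\|\cR\|_{H^4})<\varepsilon_1$ and $\sup Z_4<\infty$ on $[0,T^*)$,
then this solution extends beyond $T^*$.
\end{prop}

\begin{proof}
In wave gauge and Lorenz gauge, \eqref{EYMH} is a system of quasilinear wave
equations. By the standard theory \cite{CB09}, smooth solutions of the
constraints have a unique maximal globally hyperbolic development, and Cauchy
stability holds. The linearization of the mean curvature under normal
variations of a slice is, up to a factor, the operator in \eqref{lapse}. The
linearization of the harmonic condition under diffeomorphisms is the operator
in \eqref{shift}. For small $\varepsilon_1$ both operators are invertible and
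$N$ is close to $1$; see the proof of Proposition~\ref{prop:ell}. The implicit
function theorem therefore yields a foliation and a family of diffeomorphisms
which realize \eqref{gauge} near the initial slice.

For the continuation let $\mathcal N_k=\|u\|_{H^{k+1}}+\|\Sigma\|_{H^k}+Z_k$.
Suppose that $k\geq5$ and that $\mathcal N_{k-1}$ is bounded on $[0,T^*)$.
Elliptic regularity bounds $N$ and $X$ in $H^{k+2}$ by a multiple of
$\mathcal N_k$. Commute \eqref{evol} with $\hn^k$, and \eqref{YM} and
\eqref{Higgs} with $D^k$. The principal parts cancel in the energy identities
as in Sections~\ref{sec:geo} and~\ref{sec:tot}. By \eqref{sob}, all other
terms are bounded linearly in $\mathcal N_k$. Gr\"onwall's lemma and induction
show that every $\mathcal N_k$ is bounded on $[0,T^*)$. The first equation in
\eqref{YM} then bounds $A(T)-A(0)$ in every Sobolev norm. So the solution
extends smoothly to $T=T^*$, and the first part applies there.
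\end{proof}

\subsection{Smallness}

In Section~\ref{sec:T} and Sections~\ref{sec:ell}--\ref{sec:tot} we consider a
smooth solution on $[0,T^*)$ whose data obey \eqref{data}. We assume that
$t_0$ is sufficiently large and that the \emph{bootstrap assumptions}
\begin{equation}\label{boot}
\eta\leq t^{-1/3},\qquad Z_4\leq t^{1/20}
\end{equation}
hold on $[0,T^*)$. A quantity is called \emph{negligible} if it is
$O(t^{-1/2}Z_4^5)$. It is then $O(t^{-1/4})$, and its integral over $[0,T^*)$
is $O(t_0^{-1/4})$.

\section{Estimating the energy-momentum tensor}\label{sec:T}

Let $\Theta$ be the Yang--Mills energy-momentum tensor with respect to the
metric $t^{-2}\hb$. Its components are quadratic expressions $\F*\F$. We have
\begin{equation}\label{sources}
\begin{aligned}
\cR_{00}&=t^{-2}\Theta_{00}+t^{-1}\big(|P|^2-\tfrac{m^2}2|\Phi|^2\big)
-\tfrac\kappa4t^{-4}|\Phi|^4,\\
\cR_{0a}&=t^{-2}\Theta_{0a}+t^{-1}\la P,Y_a\ra,\\
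\cR_{ab}&=t^{-2}\Theta_{ab}+t^{-1}\big(\la Y_a,Y_b\ra
+\tfrac{m^2}2|\Phi|^2g_{ab}\big)+\tfrac\kappa4t^{-4}|\Phi|^4g_{ab}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:src}
Under \eqref{boot},
\begin{align}
\|\cR\|_{H^4}+\|J\|_1&\lesssim t^{-1}Z_4^2,\qquad\|Y\|_3\lesssim t^{-1}Z_4,
\label{src1}\\
\|t\cR_{00}\|_{H^k}&\lesssim1+\big(\|\Psi\|_{L^\infty}+\|\Psi\|_k\big)\|\Psi\|_k
&&(0\leq k\leq3),\label{src2}\\
\|J\|_k&\lesssim\|\Psi\|_k^2&&(2\leq k\leq4),\label{src3}\\
|\dv E|&\lesssim\varrho.\label{src4}
\end{align}
\end{lem}

\begin{proof}
The first three lines follow from \eqref{sources}, \eqref{sob} and
$Y=t^{-1}D\Phi$. In \eqref{src2} we use that
$t\cR_{00}-|Q|^2+\frac{m^2}2|\Phi|^2$ is negligible in $H^4$. The last line
follows from the Gauss constraint in \eqref{YM}.
\end{proof}

\begin{rem}
Estimate \eqref{src4} is the counterpart of the bound on the charge density in
\cite{BF20}. It prevents the growth of the Sobolev norms of $\Psi$ from
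entering the lowest two levels of the estimates for $\F$.
\end{rem}

\section{Energy estimates for the gauge field}\label{sec:YM}

This section does not use the Einstein equations. All operators and norms in
it refer to the fixed metric $\gamma$. Let $A(T)$ be a smooth family of
connections and $E(T)$ a smooth family of $\mathfrak g$-valued $1$-forms, for
$0\leq T<T^*$. Put $B=\star F_A$ and $\F=(E,B)$, and define remainders $\rr$
and $\rs$ by
\begin{equation}\label{forced}
\p_TA=E+\rr,\qquad\p_TE=-\curl B+\rs .
\end{equation}
Then $\p_TB=\curl(E+\rr)$ and $\dv B=0$. Set
\[
\epsilon=\big(\|\rr\|_2+\|\rs\|_1\big)\big(1+\|\F\|_1\big)^2 .
\]

\begin{prop}\label{prop:growth}
Suppose that
\begin{equation}\label{K1}
\|\F(0)\|_1+\sup_{[0,T^*)}\big(\|\dv E\|_0+\epsilon\big)
+\int_0^{T^*}\epsilon\,dT\leq K_1 .
\end{equation}
Then, with constants that depend only on $(M,\gamma)$, $G$ and $K_1$,
\[
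\Big|\frac d{dT}\|\F\|_0^2\Big|\lesssim\epsilon,\qquad\|\F\|_0\lesssim1,\qquad
\|\F\|_1\lesssim(1+T)^{25}.
\]
\end{prop}

We assume \eqref{K1} for the rest of the section. Since $\curl$ is symmetric,
\[
\frac12\frac d{dT}\|\F\|_0^2=\int_M\la E,\rs\ra+\la B,\curl\rr\ra .
\]
This proves the first two estimates. The third requires some preparation.

\subsection{A corrected energy}

The form $\tau(a,b,c)=\int_M\varepsilon_{ijk}\la a_i,[b_j,c_k]\ra$ is totally
symmetric. Define
\[
H=\tfrac12\|\curl E\|_0^2+\tfrac12\|\curl B\|_0^2+\tfrac12\tau(E,E,B),\qquad
\cC=\int_M\la[E_j,E_k],D_jE_k\ra .
\]

\begin{lem}\label{lem:H}
We have $\|\F\|_1^2\leq CH+C$ and $\frac d{dT}H=3\,\cC+O(\epsilon)$.
\end{lem}

\begin{proof}
By \eqref{sob} and the bound on $\|\F\|_0$, both $|\tau(E,E,B)|$ and
$\|F_A\|_0\|\F\|_{L^4}^2$ are $O(\|\F\|_1^{3/2})$. The first claim follows
from \eqref{weitz}, the bound on $\|\dv E\|_0$ and Young's inequality.

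Write $E'=\curl E$ and $B'=\curl B$. From \eqref{forced},
\begin{align*}
\p_TE'&=-\curl B'+[E\times E]+\curl\rs+[\rr\times E],\\
\p_TB'&=\curl E'+[E\times B]+\curl\curl\rr+[\rr\times B].
\end{align*}
Therefore
\begin{align*}
\tfrac12\tfrac d{dT}\big(\|E'\|_0^2+\|B'\|_0^2\big)
&=\tau(E',E,E)+\tau(B',E,B)+O(\epsilon),\\
\tfrac12\tfrac d{dT}\tau(E,E,B)
&=\tfrac12\tau(E',E,E)-\tau(B',E,B)+O(\epsilon).
\end{align*}
Add these identities and use $\tau(E',E,E)=2\,\cC$.
\end{proof}

\subsection{A trilinear estimate}

Fix $\sigma=51/100$. For fields $w^n:\R^3\to\R^3\otimes\mathfrak g$ let
\[
\cT(w^1,w^2,w^3)=\int_{\R^3}\la[w^1_j,w^2_k],\p_jw^3_k\ra\,dx ,
\]
and extend $\cT$ complex-trilinearly.

\begin{lem}\label{lem:tri}
For each choice of signs $s_1,s_2,s_3$ there is a trilinear form $\cG$ on
divergence-free fields with the following properties.
\begin{enumerate}
\item For every permutation $(i,j,k)$ of $(1,2,3)$,
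\[
|\cG(w^1,w^2,w^3)|\lesssim\|w^i\|_{L^2}
\big(\|w^j\|_{H^1}\|w^k\|_{H^\sigma}+\|w^j\|_{H^\sigma}\|w^k\|_{H^1}\big).
\]
\item If the $w^n\in C^1_TH^1$ are divergence-free and
$\p_Tw^n=\mathrm is_n|\nabla|w^n+q^n$, then
\begin{multline*}
\cT(w^1,w^2,w^3)=\Big(\frac d{dT}+1\Big)\cG(w^1,w^2,w^3)\\
-\cG(q^1,w^2,w^3)-\cG(w^1,q^2,w^3)-\cG(w^1,w^2,q^3).
\end{multline*}
\end{enumerate}
\end{lem}

\begin{proof}
By Plancherel's theorem, $\cT$ is a constant times the integral of
\[
\la[\xi_3\cdot\widehat w^1(\xi_1),\widehat w^2_k(\xi_2)],\widehat w^3_k(\xi_3)\ra
\]
over $\xi_1+\xi_2+\xi_3=0$. Define $\cG$ by inserting the factor
$(1+\mathrm i\Omega)^{-1}$, where $\Omega=\sum_ns_n|\xi_n|$. Then (2) is
immediate.

To prove (1), let $a\leq b\leq c$ be the numbers $|\xi_n|$ in increasing
order. They are the side lengths of a triangle. Put
$\varphi=a+b-c\in[0,a]$. Since $\xi_1\cdot\widehat w^1(\xi_1)=0$,
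\[
|\xi_3\cdot\widehat w^1(\xi_1)|\leq\mu\,|\widehat w^1(\xi_1)|,\qquad
\mu:=a^{-1}|\xi_1\times\xi_3| .
\]
Heron's formula gives
\[
4|\xi_1\times\xi_3|^2=(a+b+c)(-a+b+c)(a-b+c)\varphi\leq12c^2a\varphi .
\]
The number $|\Omega|$ is one of the four factors in the middle expression, and
$\varphi$ is the smallest of them. Thus the kernel
$\mathcal K=\mu\,|1+\mathrm i\Omega|^{-1}c^{-1}(1+a)^{-\sigma}$ satisfies
\[
\mathcal K^2\lesssim\frac{\varphi}{a(1+\varphi^2)(1+a)^{2\sigma}} .
\]
Split the integral according to the ordering of the $|\xi_n|$. In each region
fix the longest vector $\xi$ and integrate over the shortest vector $\zeta$.
In bipolar coordinates $d\zeta=2\pi\,abc^{-1}\,da\,d\varphi$. Since $b\leq c$
and $2\sigma>1$,
\[
\sup_\xi\int\mathcal K^2\,d\zeta\lesssim
\int_0^\infty\frac{\log(1+a^2)}{(1+a)^{2\sigma}}\,da<\infty .
\]
By the Cauchy--Schwarz inequality, first in $\zeta$ and then in $\xi$, the
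trilinear form with kernel $\mathcal K$ is bounded on
$L^2\times L^2\times L^2$. Finally $b\geq c/2$, so for any $j\neq k$
\[
c(1+a)^\sigma\lesssim(1+|\xi_j|)(1+|\xi_k|)^\sigma+(1+|\xi_j|)^\sigma(1+|\xi_k|).
\]
This proves (1).
\end{proof}

\subsection{The cubic term on short time intervals}

We use two classical results. The first is Uhlenbeck's theorem
\cite[Theorem~1.3]{Uh82}, combined with the Sobolev inequality and scaling.
There is $\kappa_0>0$ such that every connection over a Euclidean ball
$O\subset\R^3$ with $\|F_A\|_{L^{3/2}(O)}\leq\kappa_0$ has a trivialization of
class $H^2$ in which
\begin{equation}\label{uhl}
\|A\|_{L^6(O)}\lesssim\|F_A\|_{L^2(O)} .
\end{equation}
The constant does not depend on the radius. The second is the inequality
$\|e^{\pm\mathrm iT|\nabla|}w\|_{L^4(\R^{1+3})}\lesssim\|w\|_{\dot H^{1/2}}$
of Strichartz \cite{St77}. Let $\Pi_\Lambda$ be the projection to frequencies
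$|\xi|\leq\Lambda$. H\"older's inequality and conservation of the $L^2$-norm
give
\begin{equation}\label{stri}
\|e^{\pm\mathrm iT|\nabla|}\Pi_\Lambda w\|_{L^6_TL^3_x}
\lesssim\Lambda^{1/3}\|w\|_{L^2}.
\end{equation}

\begin{lem}\label{lem:short}
There is $\lambda_0\geq1$, depending only on $(M,\gamma)$, $G$ and $K_1$, such
that the following holds. Let $\lambda\geq\lambda_0$ and
$\ell=\lambda^{-9/20}$. If $I=[T_1,T_2]\subset[0,T^*)$ has length at most
$\ell$ and $\|\F\|_1\leq\lambda$ on $I$, then
\[
\Big|\int_I\cC\,dT\Big|\lesssim\lambda^{1+\sigma}.
\]
\end{lem}

\begin{proof}
For $T\in I$ put
\[
a(T)=A(T)-A(T_1),\qquad y(T)=\max_{[T_1,T]}\|a\|_{L^6},\qquad
z(T)=\int_{T_1}^T\|\F\|_{L^3}\,dT' .
\]

\emph{Step 1. The connection.} Let $\dv_1$ and $\curl_1$ be formed with
$A(T_1)$. Then
\begin{align*}
\p_T\dv_1a&=\dv(E+\rr)-[a_j,E_j+\rr_j],\\
\curl_1a&=B(T)-B(T_1)-\tfrac12[a\times a].
\end{align*}
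We have $\|a\|_0\lesssim\ell$, and so
$\|a\|_{L^4}^2\lesssim\ell^{1/2}y^{3/2}$. It follows that
\[
\|\dv_1a\|_0\lesssim\ell+y(z+\ell),\qquad
\|\curl_1a\|_0\lesssim1+\ell^{1/2}y^{3/2}.
\]
By \eqref{weitz} and \eqref{sob} for the connection $A(T_1)$,
\begin{equation}\label{ybound}
y\leq C_1\big(1+\ell^{1/4}y^{3/4}+\ell^{1/2}y^{3/2}+y(z+\ell)\big).
\end{equation}
Let $I'=[T_1,T_2']$ be the largest subinterval of $I$ on which $y\leq3C_1$ and
$z\leq1$. In Steps 2 and 3 we work on $I'$.

\emph{Step 2. Localization.} Take a maximal $\ell$-separated subset of $M$,
and let $O_\alpha$ be the balls of radius $2\ell$ around its points. These
balls have bounded overlap. Choose $\chi_\alpha\in C_c^\infty(O_\alpha)$ with
\[
\chi_\alpha\geq0,\qquad\sum_\alpha\chi_\alpha^3=1,\qquad
|d\chi_\alpha|\lesssim\ell^{-1}.
\]
In oriented normal coordinates on $O_\alpha$ we have
$\gamma_{ij}=\delta_{ij}+O(\ell^2)$ and $\Gamma[\gamma]=O(\ell)$. Moreover
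$\|B(T_1)\|_{L^{3/2}(O_\alpha)}\lesssim\ell^{1/2}$. For large $\lambda_0$ we
may therefore choose a trivialization over $O_\alpha$ in which $A(T_1)$
satisfies \eqref{uhl}. We use it for all $T\in I$, and denote the resulting
connection form by $A^\alpha(T)$. Since $A^\alpha(T)=A^\alpha(T_1)+a(T)$,
\begin{equation}\label{A6}
\Big(\sum_\alpha\|A^\alpha\|_{L^6(O_\alpha)}^6\Big)^{1/6}
\lesssim\|B(T_1)\|_0+y\lesssim1 .
\end{equation}

Regard $U_\alpha=(e_\alpha,b_\alpha)=\chi_\alpha(E,B)$ as a pair of fields on
$\R^3$. With the Euclidean operators $\curl_0$ and $\dv_0$, let
\[
f_\alpha=\big(\p_Te_\alpha+\curl_0b_\alpha,\ \p_Tb_\alpha-\curl_0e_\alpha,\
\dv_0e_\alpha,\ \dv_0b_\alpha\big).
\]
This is supported in $O_\alpha$, and by \eqref{forced}
\[
|f_\alpha|\lesssim|A^\alpha||\F|+\ell^{-1}|\F|+\ell^2|D\F|+|\rs|+|D\rr|+|\dv E| .
\]
For a family $(w_\alpha)$ write
$\tn w_{\mathcal X}=(\sum_\alpha\|w_\alpha\|_{\mathcal X}^2)^{1/2}$. We use
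H\"older's inequality in $x$ and in $\alpha$, together with \eqref{A6} and
$\ell^2\lambda\leq\ell^{-1}$. This gives
\begin{equation}\label{loc}
\begin{gathered}
\tn U_{L^2}\lesssim1,\qquad
\tn U_{H^1}\lesssim\lambda+\|\F\|_{L^3}+\ell^{-1}\lesssim\lambda,\\
\tn f_{L^2}\lesssim\|\F\|_{L^3}+\ell^{-1},\qquad
\int_{I'}\tn f_{L^2}\,dT\lesssim1 .
\end{gathered}
\end{equation}

Let $\PP$ be the Leray projection onto divergence-free fields, and define
\[
w_\alpha^\pm=\tfrac12\big(\PP e_\alpha\pm\mathrm i|\nabla|^{-1}\curl_0b_\alpha\big).
\]
These fields are divergence-free. They satisfy
\begin{equation}\label{half}
\begin{gathered}
\p_Tw^\pm_\alpha=\pm\mathrm i|\nabla|w^\pm_\alpha+q^\pm_\alpha,\qquad
\|q_\alpha^\pm\|_{L^2}\lesssim\|f_\alpha\|_{L^2},\\
\PP e_\alpha=w^+_\alpha+w^-_\alpha,\qquad
\PP b_\alpha=-\mathrm i|\nabla|^{-1}\curl_0(w^+_\alpha-w^-_\alpha).
\end{gathered}
\end{equation}
The remaining part of $U_\alpha$ obeys
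\begin{equation}\label{grad}
\|(1-\PP)U_\alpha\|_{L^6}\lesssim\|\p(1-\PP)U_\alpha\|_{L^2}
\lesssim\|f_\alpha\|_{L^2}.
\end{equation}

\emph{Step 3. Dispersion.} Since $\sum\chi_\alpha^3=1$, we have
$\|\F\|_{L^3}\lesssim\tn U_{L^3}$. Let $\Lambda=\lambda^{10/9}$ and split
\[
U_\alpha=\Pi_\Lambda\PP U_\alpha+(1-\Pi_\Lambda)\PP U_\alpha+(1-\PP)U_\alpha .
\]
For the first part we use \eqref{half}, Duhamel's formula and \eqref{stri}.
Minkowski's inequality allows us to interchange the sum over $\alpha$ with the
time integrals, and we obtain
\[
\int_{I'}\tn{\Pi_\Lambda\PP U}_{L^3}\,dT\lesssim\ell^{5/6}\Lambda^{1/3}
\Big(\tn{U(T_1)}_{L^2}+\int_{I'}\tn f_{L^2}\,dT\Big)\lesssim\lambda^{-1/216}.
\]
For the second part, the embedding $\dot H^{1/2}\subset L^3$ gives
\[
\int_{I'}\tn{(1-\Pi_\Lambda)\PP U}_{L^3}\,dT
\lesssim\ell\lambda\Lambda^{-1/2}=\lambda^{-1/180}.
\]
For the third part we interpolate between $L^2$ and \eqref{grad}:
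\[
\int_{I'}\tn{(1-\PP)U}_{L^3}\,dT
\lesssim\int_{I'}\tn U_{L^2}^{1/2}\tn f_{L^2}^{1/2}\,dT\lesssim\ell^{1/2}.
\]
Hence $z\lesssim\lambda^{-1/216}$ on $I'$. If $\lambda_0$ is large, then
$z\leq\frac12$ on $I'$, and \eqref{ybound} gives $y\leq2C_1$ on $I'$. By
continuity $I'=I$.

\emph{Step 4. The cubic term.} Insert $\sum\chi_\alpha^3=1$ into $\cC$ and
pass to the coordinates and trivializations of Step 2. Using \eqref{A6} and
\eqref{sob} we find
\begin{align*}
\Big|\cC-\sum_\alpha\cT(e_\alpha,e_\alpha,e_\alpha)\Big|
&\lesssim\sum_\alpha\int_{O_\alpha}|A^\alpha||\F|^3+\ell^{-1}|\F|^3
+\ell^2|\F|^2|D\F|\\
&\lesssim\|\F\|_{L^3}\|\F\|_{L^4}^2+\ell^{-1}\|\F\|_{L^3}^3
+\ell^2\lambda\|\F\|_{L^4}^2\\
&\lesssim\big(\|\F\|_{L^3}+\ell^{-1}\big)\lambda^{3/2}.
\end{align*}
The integral of this over $I$ is $O(\lambda^{3/2})$.

Next we replace each $e_\alpha$ by $\PP e_\alpha$. If $(1-\PP)e_\alpha$
occupies the differentiated slot of $\cT$, we use H\"older's inequality with
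exponents $(4,4,2)$. Otherwise we place it in $L^6$, the derivative in $L^2$
and the third factor in $L^3$. By \eqref{grad}, the error is bounded by a
multiple of
\[
\sum_\alpha\|f_\alpha\|_{L^2}\|U_\alpha\|_{L^2}^{1/2}\|U_\alpha\|_{H^1}^{3/2}
\lesssim\tn f_{L^2}\lambda^{3/2}.
\]
By \eqref{loc} its integral over $I$ is again $O(\lambda^{3/2})$.

There remain the eight sums
$\sum_\alpha\cT(w^\pm_\alpha,w^\pm_\alpha,w^\pm_\alpha)$, to which we apply
Lemma~\ref{lem:tri}(2). Interpolation in \eqref{loc} gives
$\|U_\alpha\|_{H^\sigma}\lesssim\lambda^\sigma$. By Lemma~\ref{lem:tri}(1) and
the Cauchy--Schwarz inequality in $\alpha$, at each time
\[
\sum_\alpha|\cG(w^\pm_\alpha,w^\pm_\alpha,w^\pm_\alpha)|
\lesssim\tn U_{L^2}\tn U_{H^1}\lambda^\sigma\lesssim\lambda^{1+\sigma}.
\]
For the terms containing $q^\pm_\alpha$ we place that factor in $L^2$. Their
sum is $O(\tn f_{L^2}\lambda^{1+\sigma})$. Integrating over $I$ and using
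\eqref{loc} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Fix $T<T^*$ and let $\lambda=\max(\lambda_0,\max_{[0,T]}\|\F\|_1)$. Any
interval $[0,T']$ with $T'\leq T$ is a union of at most $1+T\lambda^{9/20}$
intervals to which Lemma~\ref{lem:short} applies. Together with
Lemma~\ref{lem:H} and \eqref{K1} this gives
\[
\lambda^2\lesssim1+\big(1+T\lambda^{9/20}\big)\lambda^{151/100}
\lesssim(1+T)\lambda^{49/25}.
\]
Hence $\lambda\lesssim(1+T)^{25}$.
\end{proof}

\section{Elliptic estimates for the lapse function and the shift vector}
\label{sec:ell}

We return to the coupled system and the assumptions \eqref{boot}.

\begin{prop}\label{prop:ell}
For $0\leq k\leq4$,
\[
\|N-1\|_{H^{k+2}}\lesssim\eta^2+\|\cR_{00}\|_{H^k},\qquad
\|X\|_{H^6}\lesssim\eta^2+\|\cR\|_{H^4}.
\]
\end{prop}

\begin{proof}
Multiplication is bounded from $H^4\times H^k$ to $H^k$. As maps from
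$H^{k+2}$ to $H^k$, the operators in \eqref{lapse} and \eqref{shift} therefore
differ from the isomorphisms $\hn^a\hn_a-3$ and $\hn^a\hn_a-2$ by
$O(\eta+\|\cR\|_{H^4})$. This quantity is small by \eqref{boot} and
\eqref{src1}, so both operators have uniformly bounded inverses. The bound for
$N$ follows. The right-hand side of \eqref{shift} is bounded in $H^4$ by a
multiple of $\|N-1\|_{H^5}+\|\cR\|_{H^4}+\eta^2$, which gives the bound for
$X$.
\end{proof}

\section{Energy estimate for geometric objects}\label{sec:geo}

\begin{prop}\label{prop:geo}
For $0\leq T<T^*$,
\begin{equation}\label{duh}
\eta(T)\lesssim e^{-(1-\delta)T}\eta(0)
+\int_0^Te^{-(1-\delta)(T-s)}\|\cR(s)\|_{H^4}\,ds .
\end{equation}
In particular,
\begin{equation}\label{half-decay}
\eta+\|N-1\|_{H^6}+\|X\|_{H^6}\lesssim t^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
In this proof inner products, traces and integrals refer to $\gamma$. Put
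$\widehat\p=\p_T-X^c\hn_c$ and $\beta=\eta^2+\|\cR\|_{H^4}$. By \eqref{evol},
\eqref{ricci} and Proposition~\ref{prop:ell},
\[
\big\|\widehat\p u-2N\Sigma\big\|_{H^5}
+\big\|\widehat\p\Sigma+2\Sigma+\tfrac12N\cL_gu\big\|_{H^4}\lesssim\beta .
\]
Let $w=\cL^2u$ and $v=\cL^2(u+2\Sigma)$. By Lemma~\ref{lem:L} and elliptic
regularity, $\|w\|_{H^1}+\|v\|_{L^2}$ is equivalent to $\eta$. The commutators
of $\cL^2$ with $N$ and $X^c\hn_c$ have orders three and four. The commutator
$[\cL^2,N\cL_g]=[\cL^2,N\cL_g-\cL]$ has order five. Their coefficients are
linear in derivatives of $N-1$, $X$ and $Ng^{-1}-\gamma^{-1}$. Hence
\[
\widehat\p w=Nv-w+f_1,\qquad\widehat\p v=-v-N(\cL_g-1)w+f_2,
\]
with $\|f_1\|_{H^1}+\|f_2\|_{L^2}\lesssim\beta$. Define
\[
\cE=\int_M|v|^2+g^{cd}\la\hn_cw,\hn_dw\ra+(\delta^2-3)|w|^2+2(\tr w)^2 .
\]
Then $\cE=\|v\|_{L^2}^2+\int\la w,(\cL-1+\delta^2)w\ra+O(\eta^3)$. By
Lemma~\ref{lem:L}, $\cE$ is equivalent to $\eta^2$ when $t_0$ is large, and
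\[
\|v\|_{L^2}^2+\delta^2\|w\|_{L^2}^2\leq\cE+C\eta^3 .
\]
We differentiate $\cE$ and integrate by parts. The terms
$2N\la v,g^{cd}\hn_c\hn_dw\ra$ and $2g^{cd}\la\hn_cw,\hn_d(Nv)\ra$ cancel up
to a term containing $\hn g$. The transport terms leave factors $\hn X$ or
$X$, and $\|\p_Tg\|_{L^\infty}\lesssim\eta+\beta$. We obtain
\[
\frac d{dT}\cE=-2\cE+2\delta^2\int_M\la v,w\ra+O(\eta\beta)
\leq-(2-\delta)\cE+C\eta\beta .
\]
For large $t_0$ the term $C\eta^3$ is at most $\delta\cE$. Thus
\[
\frac d{dT}\cE\leq-2(1-\delta)\cE+C\cE^{1/2}\|\cR\|_{H^4},
\]
which gives \eqref{duh}. Now $\eta(0)\leq Kt_0^{-1/2}$ and $\delta\leq\frac14$,
and $\|\cR\|_{H^4}\lesssim t^{-9/10}$ by \eqref{src1}. So \eqref{duh} and
Proposition~\ref{prop:ell} imply \eqref{half-decay}.
\end{proof}

\section{Energy estimates from the continuity equation}\label{sec:div}

Up to a negligible term, $\varrho=m^2|\Phi|^2+|Q|^2$ is $2t^3$ times the
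energy density of the Higgs field. Using $Q$ in place of $P$ amounts to the
correction introduced in \cite{FW21}.

\begin{prop}\label{prop:rho}
We have $\|\p_T\varrho\|_{L^\infty}\lesssim t^{-1/4}$ and
\begin{equation}\label{pointwise}
\|\Psi\|_{L^\infty}+\|\dv E\|_{L^\infty}\lesssim1 .
\end{equation}
Moreover, for $1\leq k\leq4$,
\begin{equation}\label{tN}
\|t\nabla N\|_{k-1}\lesssim Z_{k-1}^2 .
\end{equation}
\end{prop}

\begin{proof}
The borderline terms in \eqref{Higgs} cancel in the derivative of $\varrho$.
This leaves the continuity equation
\begin{multline*}
(\p_T-X)\varrho=-3(N-1)\varrho\\
+2\big\la Q,\ D^a(NY_a)+t^{-1}(\tfrac94N-\tfrac32)\Phi
-\kappa t^{-2}N|\Phi|^2\Phi\big\ra .
\end{multline*}
By \eqref{src1} we have $\|Y\|_{L^\infty}+\|DY\|_{L^\infty}\lesssim t^{-1}Z_4$.
Together with \eqref{half-decay}, this shows that the right-hand side and
$X(\varrho)$ are negligible in $L^\infty$. Since
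$\|\varrho(0)\|_{L^\infty}\lesssim K^2$, the function $\varrho$ is uniformly
bounded. With \eqref{src4} we obtain \eqref{pointwise}. Finally,
$t\eta^2\lesssim1$ by \eqref{half-decay}, so \eqref{tN} follows from
Proposition~\ref{prop:ell}, \eqref{src2} and \eqref{pointwise}.
\end{proof}

\begin{prop}\label{prop:F1}
We have $\|\F\|_0\lesssim1$ and $\|\F\|_1\lesssim(1+T)^{25}$. Moreover,
$\|\F\|_0^2$ differs by $O(t^{-1/2})$ from a function whose derivative is
$O(t^{-1/4})$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:growth} to $A$ and $E$. The magnetic field in
that proposition is $B^\gamma=\star_\gamma F_A$. By \eqref{YM}, the remainders
in \eqref{forced} are
\begin{align*}
\rr&=(N-1)E+i_XF_A,\\
\rs&=\curl_\gamma B^\gamma-\curl_g(NB)+\mathrm L^A_XE+2\pi\cdot E
-(\tr_g\pi)E-NJ .
\end{align*}
By \eqref{half-decay} and \eqref{src1},
$\|\rr\|_2+\|\rs\|_1\lesssim t^{-1/2}Z_4^2$. Hence $\epsilon$ is negligible.
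The difference $\dv_\gamma E-\dv_gE$ is negligible in $L^2$, so
$\|\dv_\gamma E\|_0\lesssim1$ by \eqref{pointwise}. Thus \eqref{K1} holds with
$K_1$ independent of $t_0$ and $T^*$. The norms formed with $g$ and with
$\gamma$ differ by a factor $1+O(\eta)$, and the claims follow.
\end{proof}

\section{Total energy estimate}\label{sec:tot}

At higher orders we must not lose derivatives, so we work with the dynamical
metric $g$. At each order the Higgs field is estimated first.

\begin{lem}\label{lem:high}
For $1\leq k\leq4$,
\begin{equation}\label{highPsi}
\frac d{dT}\big(1+\|D^k\Psi\|_0^2\big)^{1/4}\lesssim Z_{k-1}^3 ,
\end{equation}
and for $2\leq k\leq4$,
\begin{equation}\label{highF}
\frac d{dT}\big(1+\|D^k\F\|_0^2\big)^{1/4}\lesssim\big(Z_{k-1}+\|\Psi\|_k\big)^2 .
\end{equation}
\end{lem}

\begin{proof}
In three dimensions the Riemann tensor is determined by the Ricci tensor. By
\eqref{ricci} and \eqref{half-decay}, $\mathrm{Riem}[g]$ therefore differs
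from a parallel tensor by $O(t^{-1/2})$ in $H^3$. Also
$\|\pi\|_{H^4}\lesssim t^{-1/2}$.

Apply $D^k$ to \eqref{Higgs} and use \eqref{comm}. This gives
\begin{align*}
\DT D^k\Phi&=tND^kQ+\mathcal Z_1,\\
\DT D^kQ&=-m^2tND^k\Phi+ND^a(D^kY_a)+\mathcal Z_2,\\
\DT D^kY_a&=-D^kY_a+ND_a(D^kQ)+\mathcal Z_3 .
\end{align*}
Up to terms that are negligible in $L^2$, each $\mathcal Z_n$ is a sum of
terms linear in $D^{k-1}\Psi$ and of terms
\[
D^i\mathfrak G*D^j\Psi,\qquad i+j=k-1,\qquad\mathfrak G\in\{\F,\ t\nabla N\}.
\]
By \eqref{tN}, $\|\mathfrak G\|_{k-1}\lesssim Z_{k-1}^2$. If $j=0$, such a
term is $O(Z_{k-1}^2)$ in $L^2$ by \eqref{pointwise}. If $j\geq1$, then
$i\leq k-2$, and by \eqref{sob} its $L^2$-norm is at most a multiple of
\[
\|D^i\mathfrak G\|_{L^6}\|D^j\Psi\|_{L^3}
\lesssim Z_{k-1}^3\big(1+\|D^k\Psi\|_0\big)^{1/2}.
\]
Now differentiate $\|D^k\Psi\|_0^2$. The terms with the factor $tN$ cancel
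pointwise. The terms with $k+1$ derivatives cancel after an integration by
parts, up to a term containing $\nabla N$. The term $-D^kY$ has a favourable
sign. The derivatives of the metric and of the volume form contribute terms
containing $\pi$. The terms with $\nabla N$ or $\pi$ are bounded by
$\|D^k\Psi\|_0$ times a negligible factor. Hence
\[
\frac d{dT}\|D^k\Psi\|_0^2\lesssim Z_{k-1}^3\big(1+\|D^k\Psi\|_0\big)^{3/2},
\]
which is \eqref{highPsi}.

In the same way, \eqref{YM} gives
\[
\DT D^kE=-N\curl D^kB-ND^kJ+\mathcal Z_4,\qquad
\DT D^kB=N\curl D^kE+\mathcal Z_5,
\]
where $\curl$ acts on the form index. Up to negligible terms, $\mathcal Z_4$
and $\mathcal Z_5$ consist of terms linear in $D^{k-1}\F$ and of terms
$D^i\F*D^j\F$ with $i+j=k-1$ and $i\leq j$. For $k\geq2$ we have $i\leq k-2$,
so
\[
\|D^i\F\|_{L^6}\|D^j\F\|_{L^3}\lesssim Z_{k-1}^2\big(1+\|D^k\F\|_0\big)^{1/2}.
\]
The current is bounded by \eqref{src3}. The $\curl$ terms cancel in the energy
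identity up to a term containing $\nabla N$. This proves \eqref{highF}.
\end{proof}

\begin{prop}\label{prop:tot}
There is a numerical constant $p$ such that $Z_4\lesssim(1+T)^p$ on $[0,T^*)$.
\end{prop}

\begin{proof}
Propositions~\ref{prop:rho} and~\ref{prop:F1} give $Z_0\lesssim1$. Then
\eqref{highPsi} with $k=1$ gives $\|\Psi\|_1\lesssim(1+T)^2$, and
Proposition~\ref{prop:F1} gives $Z_1\lesssim(1+T)^{25}$. Suppose that
$2\leq k\leq4$ and $Z_{k-1}\lesssim(1+T)^{p'}$. Integrating \eqref{highPsi}
gives $\|\Psi\|_k\lesssim(1+T)^{6p'+2}$. Integrating \eqref{highF} then gives
$Z_k\lesssim(1+T)^{24p'+10}$.
\end{proof}

\section{Global existence}\label{sec:global}

\subsection{Improving the bootstrap assumptions}

Consider data as in Theorem~\ref{main}. If $t_*$ is large, then \eqref{boot}
holds with strict inequalities at $T=0$, and Proposition~\ref{prop:local}
applies. Let $T^*>0$ be the supremum of the times up to which the solution
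exists in our gauges and satisfies \eqref{boot}. By
Propositions~\ref{prop:geo} and~\ref{prop:tot},
\[
\eta\leq Ct^{-1/2},\qquad Z_4\leq C(1+T)^p\qquad\text{on }[0,T^*),
\]
with $C$ independent of $t_0$ and $T^*$. Since $t=t_0e^T$, we can enlarge
$t_*$ so that these bounds imply $\eta\leq\frac12t^{-1/3}$ and
$Z_4\leq\frac12t^{1/20}$. If $T^*$ were finite,
Proposition~\ref{prop:local} would extend the solution beyond $T^*$, and
\eqref{boot} would persist for a short time by continuity. Hence $T^*=\infty$.

\subsection{Decay rates}

By \eqref{src1} and Proposition~\ref{prop:tot},
\[
\|\cR\|_{H^4}\lesssim t_0^{-1}e^{-T}(1+T)^{2p}.
\]
Inserting this into \eqref{duh} and Proposition~\ref{prop:ell} gives the first
line of \eqref{rates}. The other two lines are contained in
Propositions~\ref{prop:rho}, \ref{prop:F1} and~\ref{prop:tot}. The statements
on the limits of $\varrho$ and $\|\F\|_0^2$ follow from
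Propositions~\ref{prop:rho} and~\ref{prop:F1}, because
$\int_0^\infty t^{-1/4}dT=4t_0^{-1/4}$.

\subsection{Future completeness}

Consider a future inextendible causal geodesic with affine parameter $s$.
Write its tangent as $\omega n+v$, with $v$ tangent to the slices and
$|v|_\hb\leq\omega$. Then $dT/ds=\omega/(tN)$. The slices are compact and the
spatial coordinate speed is bounded, so $T\to\infty$ along the geodesic. The
geodesic equation gives
\[
\frac{d\omega}{ds}=-t(g+\Sigma)(v,v)-\omega\,v(\log N).
\]
The tensor $g+\Sigma$ is positive definite, so
$\frac d{dT}\log\omega\leq|\nabla N|_g$. The right-hand side is integrable by
\eqref{rates}. Hence $\omega$ is bounded, $ds/dT$ is bounded below by a
positive multiple of $t$, and $s\to\infty$. In particular $[0,\infty)\times M$
is the whole future of the initial slice in the maximal development. This
completes the proof of Theorem~\ref{main}.\qed

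\subsection{Launching a solution from small initial data}

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $t_*$ from Theorem~\ref{main} with $K=1$, and let $t_0=\max(t_*,t_1+1)$.
By Cauchy stability, the development of data sufficiently close to the Milne
data contains a region $[t_1,t_0+1]\times M$ on which it is as close to the
background as we wish, in any prescribed $C^k$-norm. As in
Proposition~\ref{prop:local}, the implicit function theorem provides a Cauchy
surface of constant mean curvature $3/t_0$ near $\{t=t_0\}$. It also provides
a diffeomorphism of this surface after which \eqref{gauge} holds. The
left-hand side of \eqref{data} vanishes for the background, so it is at most
$1$ on this surface if the original data are close enough. Now apply
Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF20} L.~Andersson and D.~Fajman, Nonlinear stability of the Milne
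model with matter, \emph{Comm. Math. Phys.} 378 (2020), 261--298.

\bibitem{AM03} L.~Andersson and V.~Moncrief, Elliptic-hyperbolic systems and
the Einstein equations, \emph{Ann. Henri Poincar\'e} 4 (2003), 1--34.

\bibitem{AM04} L.~Andersson and V.~Moncrief, Future complete vacuum
spacetimes, in \emph{The Einstein Equations and the Large Scale Behavior of
Gravitational Fields}, Birkh\"auser, 2004, 299--330.

\bibitem{AM11} L.~Andersson and V.~Moncrief, Einstein spaces as attractors for
the Einstein flow, \emph{J. Differential Geom.} 89 (2011), 1--47.

\bibitem{BC99} H.~Bahouri and J.-Y.~Chemin, \'Equations d'ondes
quasilin\'eaires et estimations de Strichartz, \emph{Amer. J. Math.} 121
(1999), 1337--1377.

\bibitem{BF20} H.~Barzegar and D.~Fajman, Stable cosmologies with
collisionless charged matter, arXiv:2012.14241.

\bibitem{Bo96} J.~Bourgain, On the growth in time of higher Sobolev norms of
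smooth solutions of Hamiltonian PDE, \emph{Int. Math. Res. Not.} (1996),
277--304.

\bibitem{BFK19} V.~Branding, D.~Fajman and K.~Kr\"oncke, Stable cosmological
Kaluza--Klein spacetimes, \emph{Comm. Math. Phys.} 368 (2019), 1087--1120.

\bibitem{BGT04} N.~Burq, P.~G\'erard and N.~Tzvetkov, Strichartz inequalities
and the nonlinear Schr\"odinger equation on compact manifolds, \emph{Amer. J.
Math.} 126 (2004), 569--605.

\bibitem{CB09} Y.~Choquet-Bruhat, \emph{General Relativity and the Einstein
Equations}, Oxford University Press, 2009.

\bibitem{CS97} P.~T.~Chru\'sciel and J.~Shatah, Global existence of solutions
of the Yang--Mills equations on globally hyperbolic four dimensional
Lorentzian manifolds, \emph{Asian J. Math.} 1 (1997), 530--548.

\bibitem{EM82} D.~M.~Eardley and V.~Moncrief, The global existence of
Yang--Mills--Higgs fields in 4-dimensional Minkowski space I, II, \emph{Comm.
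Math. Phys.} 83 (1982), 171--191, 193--212.

\bibitem{FW21} D.~Fajman and Z.~Wyatt, Attractors of the
Einstein--Klein--Gordon system, \emph{Comm. Partial Differential Equations} 46
(2021), 1--30.

\bibitem{Fr91} H.~Friedrich, On the global existence and the asymptotic
behavior of solutions to the Einstein--Maxwell--Yang--Mills equations,
\emph{J. Differential Geom.} 34 (1991), 275--345.

\bibitem{Ga22} C.~Gavrus, The gauge-invariant I-method for Yang--Mills,
arXiv:2208.01503.

\bibitem{GM23} P.~Griggs and P.~Mondal, On the global well-posedness of the
Einstein--Yang--Mills system, \emph{J. Math. Phys.} 64 (2023), 062501.

\bibitem{KM95} S.~Klainerman and M.~Machedon, Finite energy solutions of the
Yang--Mills equations in $\R^{3+1}$, \emph{Ann. of Math.} 142 (1995), 39--119.

\bibitem{LOW26} C.~Liu, T.~A.~Oliynyk and J.~Wang, Future global existence and
stability of de Sitter-like solutions to the Einstein--Yang--Mills equations
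in spacetime dimensions $n\geq4$, \emph{J. Eur. Math. Soc.} 28 (2026),
4559--4637.

\bibitem{Mo21} P.~Mondal, Local well-posedness of the Einstein--Yang--Mills
system in CMCSHGC gauge, arXiv:2112.14273.

\bibitem{PTV17} F.~Planchon, N.~Tzvetkov and N.~Visciglia, On the growth of
Sobolev norms for NLS on 2- and 3-dimensional manifolds, \emph{Anal. PDE} 10
(2017), 1123--1147.

\bibitem{Sh85} J.~Shatah, Normal forms and quadratic nonlinear Klein--Gordon
equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{St77} R.~S.~Strichartz, Restrictions of Fourier transforms to
quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math.
J.} 44 (1977), 705--714.

\bibitem{Uh82} K.~K.~Uhlenbeck, Connections with $L^p$ bounds on curvature,
\emph{Comm. Math. Phys.} 83 (1982), 31--42.

\bibitem{Wa19} J.~Wang, Future stability of the $1+3$ Milne model for the
Einstein--Klein--Gordon system, \emph{Classical Quantum Gravity} 36 (2019),
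225010.

\end{thebibliography}

\end{document}
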